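\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\neql}{\mathrm{neq}}
\newcommand{\eql}{\mathrm{eq}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[2]{\langle #1 \rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Hydrodynamic limit of the solid-on-solid model]{A short proof of the hydrodynamic limit of the continuum solid-on-solid model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Savu's theorem that the slope of the nongradient continuum solid-on-solid model obeys a fourth-order nonlinear equation on the macroscopic scale. One exponential inequality provides the compactness, the energy estimate and local equilibrium. It also represents the limits of all currents by a single square integrable function, which is then identified by a commutation relation for Gaussian derivatives. No spectral gap, central limit variance, equivalence of ensembles or block estimate is used. The argument covers surface electromigration as well.
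\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A crystal surface that exchanges no material with its surroundings can still change shape, because its atoms move along it. On large scales this relaxation is expected to follow a fourth-order equation. The mobility in that equation is not a simple average of the microscopic rates, since the local arrangement of the surface adjusts to the flow passing through it (see Krug, Dobbs and Majaniemi \cite{Kru}).

Savu \cite{Sav} proved such a law for the continuum solid-on-solid model. The model is of nongradient type, and her proof adapts the method of Varadhan \cite{Var}. The current is replaced, in a precise sense, by a multiple of the Laplacian of the slope plus a fluctuation. This requires an auxiliary dynamics in a box with two conserved quantities, its spectral gap, the equivalence of ensembles, an eigenvalue expansion, the asymptotics of central limit variances, one-block and two-block estimates, and correctors chosen uniformly in the slope. It also requires a description of closed functions, which is the subject of a separate paper \cite{Sav1}.

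Here we prove the same theorem by taking the limit first and identifying the current afterwards. The current and the Laplacian of the slope are two values of one linear functional $J_N$. The entropy bound forces the limit of $J_N$ to be bounded on an $L^2$ space, so it is represented by a function $v(t,\theta,x)$ of time, macroscopic position and microscopic configuration. The Laplacian becomes the average of $v$ over $x$, and the current becomes, up to sign, the average of $av$, where $a$ is the microscopic rate. Two orthogonality relations for $v$ then determine the ratio of these averages. This last step is carried out at one macroscopic point at a time, so no uniformity in the slope is needed. The description of closed functions that it uses is proved below, in about half a page.

Section 2 describes the models, states the results and records the origin of the ideas. Section 3 contains the basic inequality, tightness and the energy estimate. In Section 4 we prove local equilibrium and identify the equation. The one fact about Gaussian measures needed there is proved in Section 5, which does not involve the dynamics. Section 6 treats electromigration.

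\section{The models}

{\bf The slope process.} Let $\TT=\RR/\ZZ$. A configuration $x\in\RR^N$ lists the slopes of the surface at the points $i/N$ of $\TT$, and we extend it periodically to $i\in\ZZ$. As in \cite{Sav}, the potential is $V(x)=x^2/2$, so the equilibrium measure $\nu_N^{\eql}$ is the standard Gaussian measure on $\RR^N$. Put
\[
(\Delta x)_i=x_{i-1}-2x_i+x_{i+1},\qquad
X_i=\partial_{i-1}-2\partial_i+\partial_{i+1},\qquad
X_i^*=(\Delta x)_i-X_i .
\]
Then $X_i^*$ is the adjoint of $X_i$ in $L^2(\nu_N^{\eql})$, and
\begin{equation}\label{comm}
[X_i,X_j]=[X_i^*,X_j^*]=0,\qquad [X_i,X_j^*]=(\Delta^2)_{ij}.
\end{equation}

The rate $a:\RR^3\to[1/a^*,a^*]$ has bounded continuous first derivatives, and $a_i=a(x_{i-1},x_i,x_{i+1})$. The current is $w_i=X_ia_i-a_i(\Delta x)_i=-X_i^*a_i$. The slope process $x(t)$ solves
\[
dx_i=\frac{N^4}{2}(\Delta w)_i\,dt+N^2\big(\sqrt{a_{i-1}}\,dB_{i-1}-2\sqrt{a_i}\,dB_i+\sqrt{a_{i+1}}\,dB_{i+1}\big),
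\]
where $B_1,\dots,B_N$ are independent Brownian motions. Its generator is $N^4L_N$ and its Dirichlet form is $N^4D_N$, where
\[
L_Nf=-\frac12\sum_{i=1}^N X_i^*(a_iX_if),\qquad
D_N(f)=\frac12\sum_{i=1}^N\int a_i(X_if)^2\,d\nu_N^{\eql}.
\]
On each hyperplane $\sum_i x_i=\mathrm{const}$ the diffusion matrix is continuous, bounded and uniformly elliptic, and the drift grows at most linearly. The process is therefore well defined in law \cite{Str}. It is the $\nu_N^{\eql}$-reversible diffusion associated with the closure of $N^4D_N$ from $C_c^\infty(\RR^N)$.

{\it Note.} Our sign in $w_i$ is the one required by reversibility and used in \cite[Section 5]{Sav}. Formula (2.1) there is printed with the other sign. All references are to the arXiv version.

\medskip
{\bf Equilibrium measures and the transport coefficient.} For $\alpha\in\RR$, let $\nu_\alpha^{gc}$ be the law on $\RR^{\ZZ}$ of independent Gaussian variables with mean $\alpha$ and variance one. We write $\av{\cdot}{\alpha}$ for the corresponding expectation. For every $\alpha$, the adjoint of $X_i$ under $\nu_\alpha^{gc}$ is again $X_i^*$. The shifts are $(\tau^jx)_k=x_{k+j}$ and $\tau^jg=g\circ\tau^j$, so that $\tau^jX_k=X_{k+j}\tau^j$ and $\tau^jX_k^*=X_{k+j}^*\tau^j$. We identify $a$ with $a_0$.

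A function is local if it depends on finitely many coordinates. For local $g$ and $k\in\ZZ$ define
\begin{equation}\label{xipsi}
\xi_g=\sum_{j\in\ZZ}X_0\tau^jg,\qquad \psi_{k,g}=X_k^*g-\tau^{-k}X_0^*g .
\end{equation}
The sum has finitely many nonzero terms. The $\xi_g$ play the role of gradients, and the $\psi_{k,g}$ that of curls. The transport coefficient is
\begin{equation}\label{coeff}
\hat a(\alpha)=\inf_g\ \av{a(1+\xi_g)^2}{\alpha},
\end{equation}
where $g$ ranges over bounded local functions with bounded first derivatives. (In \cite{Sav}, $g$ may also depend on a block average of the slopes. Such a function is again local.)

\medskip
{\bf A model for surface electromigration.} An electric field is a continuous function $E$ on $[0,T]\times\TT$. The driven process has generator
\begin{equation}\label{elect}
N^4L_N+\frac{N^2}{2}\sum_{i=1}^N E(t,i/N)\,a_iX_i .
\end{equation}

{\bf Hydrodynamic scaling limit of the models.} Fix $T>0$. Let $P_{N,T}^{\neql}$ and $P_{N,T}^{\eql}$ be the laws of the slope process on $[0,T]$, started from a distribution $\nu_N^{\neql}$ and from $\nu_N^{\eql}$. The empirical distribution is
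\[
\pi_N(t)=\frac1N\sum_{i=1}^N x_i(t)\,\delta_{i/N},
\]
and $\pi_N(t,\phi)$ denotes its integral against $\phi$. Let $\mathcal M_l$ be the space of signed measures on $\TT$ of total variation at most $l$, with the weak topology. Give $\mathcal X=\bigcup_l C([0,T],\mathcal M_l)$ the inductive limit topology, and let $Q_{N,T}^{\neql}$ be the law of $\pi_N$ on $\mathcal X$ under $P_{N,T}^{\neql}$.

\begin{definition}
The distributions $\nu_N^{\neql}$ correspond to the profile $m_0\in L^1(\TT)$ if $\pi_N(0,\phi)\to\int_\TT m_0\phi\,d\theta$ in probability for every $\phi\in C(\TT)$.
\end{definition}

\begin{theorem}[Savu \cite{Sav}]\label{main}
Suppose that the $\nu_N^{\neql}$ correspond to $m_0\in L^1(\TT)$ and that $H(\nu_N^{\neql}|\nu_N^{\eql})\le C_0N$. Then $\{Q_{N,T}^{\neql}\}_N$ is tight in $\mathcal X$, and each of its limit points is concentrated on weak solutions of
\begin{equation}\label{pde}
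\partial_tm=-\frac12\partial_\theta^2\big(\hat a(m)\,\partial_\theta^2m\big),\qquad m(0,\cdot)=m_0 .
\end{equation}
The function $\hat a$ is Lipschitz continuous and takes values in $[1/a^*,a^*]$.
\end{theorem}

{\it Note.} A weak solution is a path in $\mathcal X$ that has a density $m(t,\cdot)$ at every time, satisfies the energy estimate
\begin{equation}\label{energy}
\int_0^T\!\!\int_\TT(\partial_\theta^2m)^2\,d\theta\,dt<\infty,
\end{equation}
and is such that, for all $t\le T$ and $\phi\in C^{1,2}([0,T]\times\TT)$,
\begin{equation}\label{weak}
\int_\TT m(t)\phi(t)\,d\theta-\int_\TT m_0\phi(0)\,d\theta
=\int_0^t\!\!\int_\TT\Big(m\,\partial_s\phi-\frac12\hat a(m)\,\partial_\theta^2m\,\partial_\theta^2\phi\Big)d\theta\,ds .
\end{equation}
The assumption $\int m_0=0$ made in \cite{Sav} will not be needed. As there, uniqueness of weak solutions is not asserted.

\begin{theorem}[Savu \cite{Sav}]\label{mainelect}
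Under the same hypotheses, the conclusion of Theorem \ref{main} holds for the process \eqref{elect}, with the equation
\[
\partial_tm=-\frac12\partial_\theta^2\big(\hat a(m)(\partial_\theta^2m-E)\big),\qquad m(0,\cdot)=m_0 .
\]
\end{theorem}

{\it Note.} In \cite{Sav} this equation is printed with $+E$. The case $a\equiv1$ shows that the generator \eqref{elect} gives $-E$. Reversing the field passes from one convention to the other.

\medskip
{\bf Similar models and methods.} Gradient versions of the model were studied by Bertini, Landim and Olla \cite{Ber} and by Nishikawa \cite{Nis}. For the second-order Ginzburg--Landau model, the gradient case is treated by Guo, Papanicolaou and Varadhan \cite{Guo} and the nongradient case by Varadhan \cite{Var}. Fathi \cite{Fat} approaches the large deviations of the latter through gradient flows. For other nongradient systems, Bannai and Sasada \cite{Ban} prove a general form of Varadhan's decomposition. Funaki, Gu and Wang \cite{Fun} avoid that decomposition for the exclusion process by combining quantitative homogenization with the relative entropy method. They obtain a rate of convergence for smooth profiles. We know of no earlier proof of Theorem \ref{main} besides \cite{Sav,Sav1}.

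Our ingredients have the following sources. The joint use of entropy and the Feynman--Kac formula is standard. So is the derivation of an energy estimate from a maximum over finitely many test functions and the Riesz theorem; see Kipnis and Landim \cite[Chapter 5]{Kip}. We apply this device to test functions that also depend on the configuration. The resulting function $v$ is a two-scale limit in the spirit of Nguetseng \cite{Ngu}, Allaire \cite{All}, and Zhikov and Pyatnitskii \cite{Zhi}. Local equilibrium is obtained from Stein's characterization of the normal law \cite{Ste}, after separating slow and fast modes much as in \cite{Gru}. Lemma \ref{hodge} is a form of the decomposition theorem of \cite{Sav1}, and we follow that paper in working with one Hermite degree at a time. Its Fourier analysis of the coefficients is replaced by a translation invariant version of the Gaussian Weitzenb\"ock identity, known from Shigekawa \cite{Shi} and from Helffer and Sj\"ostrand \cite{Hel}. The proof makes essential use of the quadratic potential.

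\section{Tightness and the energy estimate}\label{sec3}

{\it Note on notations.} We write $\EE$ and $\EE^{\eql}$ for expectation under $P_{N,T}^{\neql}$ and $P_{N,T}^{\eql}$. Constants $C$ may depend on $a$, $T$, $C_0$ and the test functions in use, but not on $N$. We always take $N$ large compared with the ranges of the local functions involved.

The two path laws differ only in their initial distributions, so their relative entropy is at most $C_0N$. The entropy inequality gives, for any path functional $Y$,
\begin{equation}\label{entropy}
\EE[Y]\le C_0+\frac1N\log\EE^{\eql}\big[e^{NY}\big].
\end{equation}

{\bf The basic inequality.} A {\it field} is a map $F=(F_i):[0,T]\times\RR^N\to\RR^N$, of class $C^1$ in $x$, such that $F$ and $\nabla_xF$ are bounded, and are jointly continuous outside finitely many times. Define
\[
J_N(F)=N\int_0^T\sum_{i=1}^N (X_i^*F_i)(t,x(t))\,dt,\qquad
\|F\|_N^2=\int_0^T\frac1N\sum_{i=1}^N F_i(t,x(t))^2\,dt .
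\]

\begin{lemma}\label{basic}
For any fields $F^1,\dots,F^n$,
\begin{equation}\label{basic1}
\EE\Big[\max_{k\le n}\big\{J_N(F^k)-2a^*\|F^k\|_N^2\big\}\Big]\le C_0+\frac{\log n}{N}.
\end{equation}
If $\|F^k\|_N\le\sigma$ for all $k$, where $\sigma>0$ is a constant, then
\begin{equation}\label{basic2}
\EE\Big[\max_{k\le n}|J_N(F^k)|\Big]\le\sigma\Big(2a^*+C_0+\frac{\log 2n}{N}\Big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Given a field $F$, put $W_t=\sum_i(N^2X_i^*F_i-2a^*F_i^2)(t,\cdot)$. We claim that
\begin{equation}\label{fk}
\EE^{\eql}\Big[\exp\int_0^TW_t(x(t))\,dt\Big]\le1 .
\end{equation}
For $u\in C_c^\infty(\RR^N)$, integrate by parts and complete the square:
\begin{align*}
\int W_tu^2\,d\nu_N^{\eql}&=\sum_i\int\big(2N^2F_iu\,X_iu-2a^*F_i^2u^2\big)\,d\nu_N^{\eql}\\
&\le\frac{N^4}{2a^*}\sum_i\int(X_iu)^2\,d\nu_N^{\eql}\le N^4D_N(u).
\end{align*}
Suppose first that $F$ is compactly supported in $x$ and piecewise constant in $t$. Then $W_t$ is bounded and the self-adjoint operator $N^4L_N+W_t$ is nonpositive, so its semigroup contracts $L^2(\nu_N^{\eql})$. The Feynman--Kac formula, applied on each interval of constancy, gives \eqref{fk}. For general $F$, apply this to $\chi(x/r)F(\lfloor rt\rfloor/r,x)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. As $r\to\infty$ the time integrals converge along every continuous path, and Fatou's lemma proves the claim.

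The exponent in \eqref{fk} is $N(J_N(F)-2a^*\|F\|_N^2)$. Now use \eqref{entropy} and bound the maximum of $n$ exponentials by their sum. This gives \eqref{basic1}. For \eqref{basic2}, apply \eqref{basic1} to the fields $\pm F^k/\sigma$. \qed

\medskip
Let $G(t,x)$ be smooth, and suppose that $XG=(X_iG)$ is a field. Write $aXG=(a_iX_iG)$. It\^o's formula reads
\begin{equation}\label{ito}
G(t,x(t))-G(0,x(0))=\int_0^t\partial_sG\,ds-\frac{N^3}{2}J_N({\bf 1}_{[0,t]}\,aXG)+M_t,
\end{equation}
where $M$ is a martingale with $\EE[M_T^2]\le a^*N^5\,\EE\|XG\|_N^2$. For smooth $\phi(t,\theta)$, put
\[
\Delta_N\phi(t,\theta)=N^2\big(\phi(t,\theta-1/N)-2\phi(t,\theta)+\phi(t,\theta+1/N)\big),
\]
and let $a\Delta_N\phi$ be the field with components $a_i\Delta_N\phi(t,i/N)$. The choice $G=N^{-1}\sum_i\phi(t,i/N)x_i$ gives
\begin{equation}\label{itolin}
\pi_N(t,\phi)-\pi_N(0,\phi)=\int_0^t\pi_N(s,\partial_s\phi)\,ds-\frac12J_N({\bf 1}_{[0,t]}\,a\Delta_N\phi)+M_t,
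\end{equation}
with $\EE[\sup_tM_t^2]\le C/N$ by Doob's inequality.

\medskip
{\bf Tightness.} Let $S_N=\sup_{t\le T}N^{-1}\sum_ix_i(t)^2$.

\begin{lemma}\label{tight}
We have $\EE[S_N]\le C$, and $\{Q_{N,T}^{\neql}\}_N$ is tight in $\mathcal X$.
\end{lemma}

\noindent{\bf Proof.} Let $U(x)=e^{|x|^2/8}$. Then $|L_NU|\le C(N+|x|^2)U$ and $\sum_i(X_iU)^2\le C|x|^2U^2$. By It\^o's formula, stationarity and Doob's inequality,
\[
\EE^{\eql}\Big[\sup_{t\le T}U(x(t))\Big]\le\int\big(U+TN^4|L_NU|\big)\,d\nu_N^{\eql}+2\big(2TN^4D_N(U)\big)^{1/2}\le e^{CN}.
\]
The left side is $\EE^{\eql}[e^{NS_N/8}]$, so \eqref{entropy} gives $\EE[S_N]\le C$.

Next fix $\phi\in C^\infty(\TT)$, and let $Y_t=J_N({\bf 1}_{[0,t]}\,a\Delta_N\phi)$. Apply \eqref{basic2} to the fields ${\bf 1}_{[s,t]}\,a\Delta_N\phi$, where $s$ and $t$ are multiples of $T/N^3$ and $0\le t-s\le2\delta$. There are at most $(N^3+1)^2$ such fields, and we may take $\sigma=C\sqrt\delta$. Between grid points we use the crude bound $|dY_t/dt|\le CN^2(1+S_N)$. For large $N$ this yields
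\[
\EE\Big[\sup_{|t-s|\le\delta}|Y_t-Y_s|\Big]\le C\sqrt\delta+C/N .
\]
By \eqref{itolin} and the bound on $S_N$, the processes $\pi_N(\cdot,\phi)$ are tight in $C[0,T]$.

Given $\epsilon>0$, choose $l$ so that $P_{N,T}^{\neql}(S_N>l^2)\le\epsilon$ for all $N$. Outside this event $\pi_N$ stays in $\mathcal M_l$. Take smooth functions $\phi_1,\phi_2,\dots$ that are dense in $C(\TT)$, and compact sets $\mathcal K_r\subset C[0,T]$ containing $\pi_N(\cdot,\phi_r)$ with probability at least $1-\epsilon2^{-r}$. The paths $\mu\in C([0,T],\mathcal M_l)$ with $\mu(\cdot,\phi_r)\in\mathcal K_r$ for all $r$ form a compact set, by the Arzel\`a--Ascoli theorem. This set has probability at least $1-2\epsilon$. \qed

\medskip
{\bf Passing to the limit.} Let $\Omega=[0,T]\times\TT\times\RR^{\ZZ}$. We record the configuration seen from each site in the random measure
\[
R_N=\int_0^T\frac1N\sum_{i=1}^N\delta_{(t,\,i/N,\,\tau^ix(t))}\,dt
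\]
on $\Omega$. It has mass $T$, and
\begin{equation}\label{moment}
\int x_k^2\,dR_N\le TS_N\qquad\text{for all }k\in\ZZ .
\end{equation}
A {\it test function} on $\Omega$ is a finite sum of products $\phi(t,\theta)f(x)$, with $\phi$ smooth and $f$ local, bounded, and with bounded continuous first derivatives. We identify a test function $F$ with the field $F_i(t,x)=F(t,i/N,\tau^ix)$. Then $\|F\|_N^2=\int F^2\,dR_N$.

Countably many test functions will suffice. Let $\Phi$ be a countable set of smooth functions that is dense in $C^{1,2}([0,T]\times\TT)$ and stable under $\partial_\theta^2$. For $n\ge1$, let $\mathcal G_n$ be a countable subset of $C_c^\infty(\RR^{\{-n,\dots,n\}})$ that is dense for the $C^1$ norm. Let $\mathcal F$ be the rational span of
\[
\phi,\quad \phi a,\quad \phi a\xi_g,\quad \phi\psi_{k,g}\qquad(\phi\in\Phi,\ n\ge1,\ g\in\mathcal G_n,\ |k|<n).
\]
These are test functions: the condition $|k|<n$ makes $X_k^*g$ and $X_0^*g$ compactly supported in the variables of $g$.

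Let $Q_T$ be a limit point of $Q_{N,T}^{\neql}$. Each $C([0,T],\mathcal M_l)$ is a closed subspace of the Polish space $C([0,T],H^{-1}(\TT))$, so the inclusion of $\mathcal X$ in that space is continuous and we may work there. By Lemma \ref{tight}, \eqref{moment} and \eqref{basic2}, the random vectors
\[
\big(\pi_N,\ S_N,\ R_N,\ (J_N(F))_{F\in\mathcal F}\big)
\]
are tight. Along a subsequence they converge in law to some $(\pi,S,R,J)$, where $\pi$ has law $Q_T$. By Skorokhod's theorem we may assume that the convergence is almost sure. Any statement about the law of these vectors can still be proved on the original space. All limits in $N$ below are along this subsequence.

The following facts hold almost surely.
\begin{itemize}
\item[a)] For $N>2K$, the Fourier coefficients of $\pi_N(t)$ of order $|p|\le K$ have squared sum at most $S_N$, by Parseval's identity. Hence $\pi(t)$ has a density $m(t,\cdot)$ for every $t$, with $\|m(t)\|_{L^2}^2\le S$. Also $m(0)=m_0$.
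\item[b)] The $(t,\theta)$-marginal of $R$ is Lebesgue measure, so $R=dt\,d\theta\,R_{t,\theta}(dx)$ with probability measures $R_{t,\theta}$.
\item[c)] By \eqref{moment}, $\int x_k^2\,dR\le TS$, and $\int x_kG\,dR_N\to\int x_kG\,dR$ for every bounded continuous $G$.
\item[d)] The map $J$ is linear over the rationals.
\end{itemize}

{\bf Energy estimate.} The next lemma represents all the limits $J(F)$ at once.

\begin{lemma}\label{riesz}
Almost surely there is $v\in L^2(R)$ such that
\begin{equation}\label{rep}
J(F)=\int Fv\,dR\qquad\text{for all }F\in\mathcal F .
\end{equation}
Moreover, in the sense of distributions,
\begin{equation}\label{lap}
\partial_\theta^2m(t,\theta)=\int v(t,\theta,x)\,R_{t,\theta}(dx),
\end{equation}
and the energy estimate \eqref{energy} holds.
\end{lemma}

\noindent{\bf Proof.} Enumerate $\mathcal F$, beginning with $0$, and apply \eqref{basic1} to its first $n$ elements. Let $N\to\infty$ by Fatou's lemma, and then $n\to\infty$ by monotone convergence. We find that
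\[
Z=\sup_{F\in\mathcal F}\Big\{J(F)-2a^*\int F^2\,dR\Big\}
\]
has expectation at most $C_0$, so it is almost surely finite. Replacing $F$ by its rational multiples and optimizing gives $J(F)^2\le8a^*Z\int F^2\,dR$. Thus $J$ extends to a bounded linear functional on the closure of $\mathcal F$ in $L^2(R)$, and the Riesz theorem gives $v$.

For $\phi\in\Phi$, summation by parts gives $J_N(\phi)=\int_0^T\pi_N(t,\Delta_N\phi)\,dt$. Therefore $J(\phi)=\iint m\,\partial_\theta^2\phi\,d\theta\,dt$, and comparison with \eqref{rep} proves \eqref{lap}. The right side of \eqref{lap} is square integrable by Jensen's inequality. \qed

\medskip
{\it Note.} The function $v$ is chosen separately for each realization. Its measurability in the realization is never needed, since our conclusions concern only $m$.

\section{Identification of the limiting equation}\label{sec4}

{\bf Local equilibrium.} Inverting the discrete Laplacian costs at most a factor $N^2/K^2$ on Fourier modes above $K$. Lemma \ref{basic} gains a factor $N^2$. Together they turn integration by parts along the $X_i$ into integration by parts in a single coordinate.

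\begin{lemma}\label{local}
Almost surely, $R_{t,\theta}=\nu^{gc}_{m(t,\theta)}$ for almost every $(t,\theta)$.
\end{lemma}

\noindent{\bf Proof.} Fix a test function $G$ and $k\in\ZZ$. We first show that, almost surely,
\begin{equation}\label{stein}
\int\big[(x_k-m(t,\theta))\,G-\partial_kG\big]\,dR=0 .
\end{equation}
Let $K\ge1$ and $N>2K$. For a measure $\mu$ on $\TT$, let $\Pi_K\mu$ be the sum of its Fourier series over $|p|\le K$. Let $\Pi$ be the orthogonal projection of $\RR^N$ onto the discrete modes $|p|\le K$. Then $|\Pi_{ij}|\le3K/N$ and $(\Pi x(t))_i=(\Pi_K\pi_N(t))(i/N)$. On the remaining modes $K<|p|\le N/2$, the eigenvalues of $-\Delta$ are $4\sin^2(\pi p/N)\ge16K^2/N^2$. Define fields $\widetilde G$ and $F$ by
\[
\widetilde G_{i+k}(t,x)=G(t,i/N,\tau^ix),\qquad F=N^{-2}\Delta^{-1}(I-\Pi)\widetilde G .
\]
Then $\|F\|_N\le C/K^2$, so \eqref{basic2} gives $\EE|J_N(F)|\le C/K^2$. Here and below $C$ does not depend on $K$.

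Since $\Delta$ and $\Pi$ are symmetric matrices,
\begin{align*}
N^2\sum_iX_i^*F_i&=\sum_j(x_j-\partial_j)\big((I-\Pi)\widetilde G\big)_j\\
&=\sum_j\big[(x_j-(\Pi x)_j)\widetilde G_j-\partial_j\widetilde G_j\big]+\sum_{i,j}\Pi_{ji}\,\partial_j\widetilde G_i .
\end{align*}
The last sum has at most $CN$ nonzero terms, so it is bounded by $CK$. Divide by $N$ and integrate in time to obtain
\[
\EE\,\Big|\int\big[\big(x_k-(\Pi_K\pi_N(t))(\theta+k/N)\big)G-\partial_kG\big]\,dR_N\Big|\le\frac{C}{K^2}+\frac{CK}{N}.
\]
As $N\to\infty$, $(\Pi_K\pi_N(t))(\theta+k/N)$ converges uniformly to $\Pi_Km(t,\theta)$. As $K\to\infty$, $\Pi_Km$ converges to $m$ in $L^2(dt\,d\theta)$. Using b) and c) above, and Fatou's lemma for each of these two limits, we obtain \eqref{stein}.

Apply \eqref{stein} to the real and imaginary parts of $G=\phi(t,\theta)e^{\ii\lambda\cdot x}$, with $\phi\in\Phi$ and $\lambda$ rational and finitely supported. These are countably many identities. For almost every $(t,\theta)$ the measure $R_{t,\theta}$ has second moments, so its characteristic function $\chi$ is $C^1$ in any finite set of variables. The identities say that
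\[
\partial\chi/\partial\lambda_k=(\ii\,m(t,\theta)-\lambda_k)\,\chi
\]
at rational $\lambda$, and hence at all finitely supported $\lambda$. Therefore $\chi(\lambda)=\exp(\ii\,m(t,\theta)\sum_k\lambda_k-|\lambda|^2/2)$, as claimed. \qed

\medskip
{\bf Two orthogonality relations.} The first relation below comes from the dynamics. The second is algebraic: the divergence of a curl vanishes.

\begin{lemma}\label{orth}
For $\phi\in\Phi$, $g\in\mathcal G_n$ and $|k|<n$, almost surely
\[
J(\phi a\xi_g)=0,\qquad J(\phi\psi_{k,g})=0 .
\]
\end{lemma}

\noindent{\bf Proof.} Write $\phi_i=\phi(t,i/N)$. By \eqref{basic2}, changing every component of a field by at most $C/N$ changes $J_N$ by at most $C/N$ in $L^1$.

Let $G=\sum_{j=1}^N\phi_j\tau^jg$. Only indices $j$ within distance $n+1$ of $i$ contribute to $X_iG$, so $|X_iG-\phi_i\tau^i\xi_g|\le C/N$. In \eqref{ito} we have $|G|+|\partial_tG|\le CN$ and $\EE[M_T^2]\le CN^5$. Dividing by $N^3$ gives $\EE|J_N(aXG)|\le CN^{-1/2}$, which proves the first relation.

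For the second, take
\[
F_i=\phi_i\,X_{i+k}^*\tau^ig-\phi_{i-k}\,X_{i-k}^*\tau^{i-k}g .
\]
Since $X_0^*g$ is bounded, $|F_i-\phi_i\tau^i\psi_{k,g}|\le C/N$. Shifting the index in the second term and using \eqref{comm}, we get
\[
\sum_iX_i^*F_i=\sum_i\phi_i\,[X_i^*,X_{i+k}^*]\,\tau^ig=0 .
\]
Thus $J_N(F)=0$. \qed

\medskip
{\bf Proof of Theorem \ref{main}.} Tightness is Lemma \ref{tight}. Absolute continuity and the initial condition are in a), and the energy estimate is in Lemma \ref{riesz}. The properties of $\hat a$ are proved at the end of Section \ref{sec5}. It remains to prove \eqref{weak}.

Combine \eqref{rep} with Lemmas \ref{local} and \ref{orth}, and recall that $\Phi$ is dense. Almost surely, for almost every $(t,\theta)$, the function $v=v(t,\theta,\cdot)$ belongs to $L^2(\nu^{gc}_\alpha)$ with $\alpha=m(t,\theta)$, and
\begin{equation}\label{cell}
\av{av\,\xi_g}{\alpha}=0,\qquad \av{v\,\psi_{k,g}}{\alpha}=0\qquad(n\ge1,\ g\in\mathcal G_n,\ |k|<n).
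\end{equation}
By Lemma \ref{fick} below, these relations imply $\av{av}{\alpha}=\hat a(\alpha)\av{v}{\alpha}$. By \eqref{lap}, $\av{v}{\alpha}=\partial_\theta^2m(t,\theta)$. Hence, for $\phi\in\Phi$,
\[
J(a\,\partial_\theta^2\phi)=\int_0^T\!\!\int_\TT\hat a(m)\,\partial_\theta^2m\;\partial_\theta^2\phi\,d\theta\,dt .
\]
In \eqref{itolin} with $t=T$ we may replace $\Delta_N\phi$ by $\partial_\theta^2\phi$, again by \eqref{basic2}. Letting $N\to\infty$ gives \eqref{weak} for $t=T$ and $\phi\in\Phi$, and then for all $\phi\in C^{1,2}$ by density. For $t<T$, multiply $\phi$ by a smooth function of time that decreases from $1$ to $0$ on $[t,t+\epsilon]$. Then let $\epsilon\to0$, using the weak continuity of $m$. \qed

\section{Computation of the transport coefficient}\label{sec5}

Fix $\alpha\in\RR$. All norms and orthogonality relations in this section refer to $L^2(\nu_\alpha^{gc})$.

Let $g$ range over the local functions that are square integrable together with their first derivatives. Let $\mathcal E$ be the closure of the set of all $\xi_g$, and let $\mathcal S$ be the closed span of all $\psi_{k,g}$. Consider $g$ depending on $x_{-n},\dots,x_n$. The maps $g\mapsto\xi_g$ and $g\mapsto\psi_{k,g}$ are continuous from the Gaussian Sobolev space $W^{1,2}$ in these variables to $L^2$. For the second map this follows from $\|X_k^*g\|^2=\|X_kg\|^2+6\|g\|^2$, a consequence of \eqref{comm}. Since $\mathcal G_n$ is dense in $W^{1,2}$, the spaces $\mathcal E$ and $\mathcal S$ are already generated by $g\in\mathcal G_n$, $|k|<n$, $n\ge1$. So \eqref{cell} says that $av\perp\mathcal E$ and $v\perp\mathcal S$, and \eqref{coeff} becomes
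\begin{equation}\label{coeff2}
\hat a(\alpha)=\min_{\xi\in\mathcal E}\ \av{a(1+\xi)^2}{\alpha}.
\end{equation}

\begin{lemma}\label{hodge}
We have the orthogonal decomposition $L^2(\nu^{gc}_\alpha)=\RR{\bf 1}\oplus\mathcal E\oplus\mathcal S$.
\end{lemma}

\noindent{\bf Proof.} Let $g,h$ be smooth and compactly supported in finitely many variables. By shift invariance, $\av{\xi_g}{\alpha}=\av{\sum_jX_jg}{\alpha}=0$, because $\sum_jX_j$ annihilates local functions. Integration by parts gives $\av{\psi_{k,h}}{\alpha}=0$ and
\[
\av{\xi_g\,\psi_{k,h}}{\alpha}=\av{h\,(X_k\xi_g-X_0\tau^k\xi_g)}{\alpha}=0,
\]
since $X_k\xi_g$ and $X_0\tau^k\xi_g$ both equal $\sum_jX_0X_k\tau^jg$. The three spaces are thus orthogonal.

To show that they span, let $h$ be a local polynomial and put $\Delta_\tau=\tau-2+\tau^{-1}$. By \eqref{xipsi} and \eqref{comm},
\begin{align*}
\xi_{X_0^*h}&=\sum_jX_0X_j^*\tau^jh=\sum_jX_j^*X_0\tau^jh+\Delta_\tau^2h,\\
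\sum_j\psi_{j,X_jh}&=\sum_jX_j^*X_jh-\sum_jX_j^*X_0\tau^jh .
\end{align*}
All sums are finite. Adding the two lines, we find that
\begin{equation}\label{weitz}
Ah:=\sum_jX_j^*X_jh+\Delta_\tau^2h\ \in\ \mathcal E\oplus\mathcal S .
\end{equation}

Let $\mathcal P_d$ be the span of the products of Hermite polynomials in the variables $x_j-\alpha$ of total degree $d$, and let $\mathcal H_d$ be its closure. The space $L^2(\nu^{gc}_\alpha)$ is the orthogonal sum of the $\mathcal H_d$. The operator $X_j$ lowers $d$ by one, $X_j^*$ raises it by one, and $\tau$ preserves it. So $A$ is a symmetric operator of $\mathcal P_d$ into itself. For $h\in\mathcal P_d$ we have $\sum_j\|\partial_jh\|^2=d\|h\|^2$, and therefore
\[
\|\Delta_\tau h\|^2\le\av{h\,Ah}{\alpha}=\sum_j\|X_jh\|^2+\|\Delta_\tau h\|^2\le16(d+1)\|h\|^2 .
\]
Hence $A$ extends to a bounded operator on $\mathcal H_d$, and the first inequality remains true there.

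Suppose that $\eta\perp\mathcal E\oplus\mathcal S$, and let $\eta_d$ be its component in $\mathcal H_d$. By \eqref{weitz}, $\eta_d\perp A\mathcal P_d$, so $\av{\eta_d\,A\eta_d}{\alpha}=0$ and $\Delta_\tau\eta_d=0$. Then
\[
\|\tau\eta_d-\eta_d\|^2=-\av{\eta_d\,\Delta_\tau\eta_d}{\alpha}=0 .
\]
Thus $\eta$ is shift invariant. A product measure with identical factors is ergodic, so $\eta$ is constant. \qed

\begin{lemma}\label{fick}
If $v\in L^2(\nu^{gc}_\alpha)$ satisfies $v\perp\mathcal S$ and $av\perp\mathcal E$, then $\av{av}{\alpha}=\hat a(\alpha)\av{v}{\alpha}$.
\end{lemma}

\noindent{\bf Proof.} Let $\xi^*$ be the minimizer in \eqref{coeff2}. Then $a(1+\xi^*)\perp\mathcal E$, and consequently $\hat a(\alpha)=\av{a(1+\xi^*)}{\alpha}$. By Lemma \ref{hodge}, $v=\av{v}{\alpha}+\xi$ with $\xi\in\mathcal E$. Therefore
\[
\av{av}{\alpha}=\av{av(1+\xi^*)}{\alpha}=\av{v}{\alpha}\,\av{a(1+\xi^*)}{\alpha}=\hat a(\alpha)\av{v}{\alpha}.
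\]
The first equality uses $av\perp\xi^*$, and the second uses $a(1+\xi^*)\perp\xi$. \qed

\medskip
{\bf Properties of the transport coefficient.} The choice $g=0$ gives $\hat a\le a^*$. Since $\xi_g$ has mean zero, $\hat a\ge1/a^*$. Adding $\alpha-\beta$ to every coordinate carries $\nu_\beta^{gc}$ to $\nu_\alpha^{gc}$, commutes with $X_0$ and $\tau$, and preserves the class of functions $g$ in \eqref{coeff}. It multiplies $a$ by a factor of at most $1+C|\alpha-\beta|$, because $a$ is Lipschitz and bounded below. Hence $\hat a(\alpha)\le(1+C|\alpha-\beta|)\,\hat a(\beta)$ for all $\alpha,\beta$, and $\hat a$ is Lipschitz. This completes the proof of Theorem \ref{main}.

\section{Hydrodynamic limit of the model for surface electromigration}

We prove Theorem \ref{mainelect}. The process \eqref{elect} is obtained by giving $B_i$ the drift $\frac12E(t,i/N)\sqrt{a_i}$. By Girsanov's theorem, its relative entropy with respect to $P_{N,T}^{\eql}$ is at most $(C_0+\frac18a^*T\|E\|_\infty^2)N$. So \eqref{entropy} holds with a larger constant, and Lemma \ref{basic} and the bound on $S_N$ follow as before.

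The only other change is in It\^o's formulas \eqref{ito} and \eqref{itolin}. There each term $J_N(aF)$ is replaced by
\[
J_N(aF)-\int_0^T\frac1N\sum_{i=1}^NE(t,i/N)\,a_iF_i\,dt .
\]
In \eqref{itolin} the added term is Lipschitz in time, uniformly in $N$, so tightness is unaffected. Lemmas \ref{riesz} and \ref{local} and the second relation of Lemma \ref{orth} do not use It\^o's formula, and they remain valid.

For a test function $F$ with $aF\in\mathcal F$, the displayed expression converges to $\int aF\,(v-E)\,dR$. The first relation of Lemma \ref{orth} therefore becomes $\int\phi a\xi_g\,(v-E)\,dR=0$. Since $\av{\psi_{k,g}}{\alpha}=0$, the function $v-E(t,\theta)$ satisfies both relations in \eqref{cell}. Lemma \ref{fick} gives
\[
\av{a(v-E)}{m(t,\theta)}=\hat a(m)\,(\partial_\theta^2m-E)
\]
almost everywhere. Passing to the limit in \eqref{itolin} as in Section \ref{sec4} yields the equation of Theorem \ref{mainelect}. \qed

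\end{document}
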